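\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ecc}{\overline{\mathrm{co}}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cu}{C_{\mathrm{u}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

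\begin{document}
\title{Intrinsic and spatial numerical ranges under renorming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any infinite-dimensional proper closed subspace of any Banach space $Y$. We show that, after an arbitrarily small change of the norm of $Y$ which does not affect $X$, some rank-one operator $T:X\longrightarrow Y$ has intrinsic numerical range $V(T)$ strictly larger than the closed convex hull of its spatial numerical range $W(T)$. With a larger change one gets $\|T\|=1$, $W(T)=\{0\}$ and $V(T)$ almost the whole unit disc, which is optimal. If $Y$ contains $c_0$ or $\ell_1$, then $\ecc W(T)\neq V(T)$ for some subspace and some operator, with no renorming.

For general non-reflexive spaces, however, renorming is necessary: we construct a non-reflexive space with the Bishop-Phelps-Bollob\'as property of Mart\'{\i}n, Mer\'{\i} and Pay\'a. We also construct a separable space with non-separable dual in which $\ecc W(T)=V(T)$ for every subspace and every operator.
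\end{abstract}

\maketitle

\section{Introduction}
All Banach spaces are over $\K=\R$ or $\mathbb{C}$, and $\T$ is the set of scalars of modulus one. The symbols $B_Y$, $S_Y$, $Y^*$ and $L(X,Y)$ have their usual meaning. A \emph{state} at $u\in S_Y$ is a functional $y^*\in S_{Y^*}$ with $y^*(u)=1$. The set $D(Y,u)$ of these states is the subdifferential of the norm at $u$, so it only depends on the values of the norm near $u$.

Let $X\neq\{0\}$ be a closed subspace of $Y$, with inclusion $J$, and let $\Cu(S_X,Y)$ be the space of bounded uniformly continuous maps from $S_X$ to $Y$ with the supremum norm. Following L.~Harris \cite{Harris}, the \emph{spatial} and the \emph{intrinsic numerical range} of $f\in\Cu(S_X,Y)$ are
\begin{align*}
W(f)&=\{y^*(f(x))\ :\ x\in S_X,\ y^*\in D(Y,x)\},\\
V(f)&=\{\Phi(f)\ :\ \Phi\in D(\Cu(S_X,Y),J|_{S_X})\}.
\end{align*}
Operators are identified with their restrictions to $S_X$. Neither range changes when $Y$ is enlarged. The set $V(f)$ is compact and convex, it contains $W(f)$, and
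\begin{equation}\label{eq:V}
\max\re V(f)=\lim_{\alpha\downarrow0}\frac{\|J+\alpha f\|-1}{\alpha}=\inf_{\alpha>0}\frac{\|J+\alpha f\|-1}{\alpha}.
\end{equation}
Harris proved that $\ecc W(f)=V(f)$ if $X=Y$, if $X$ is finite-dimensional, or if $Y$ is uniformly smooth \cite[Theorems 1--3]{Harris}.

The general case was taken up by M.~Mart\'{\i}n, J.~Mer\'{\i} and R.~Pay\'a \cite{MMP}, whose terminology we keep. The space $Y$ has the \emph{FR-property} if $\ecc W(T)=V(T)$ for all closed subspaces $X$ and all $T\in L(X,Y)$. The pair $(X,Y)$ is a \emph{BPB-pair} if to each $\eps>0$ corresponds $\delta>0$ with this property: given $x\in S_X$ and $y^*\in S_{Y^*}$ with $\re y^*(x)>1-\delta$, there are $x_1\in S_X$ and $y_1^*\in D(Y,x_1)$ with $\|x-x_1\|<\eps$ and $\|y^*-y_1^*\|<\eps$. When this holds for all $X$, the space $Y$ has the \emph{BPB property}, which implies the FR-property \cite[Corollary~4.4]{MMP}. Finally, the norm of $Y$ is \emph{strongly subdifferentiable} (\emph{ssd}) exactly when $d(y_n^*,D(Y,u))\to0$ for all $u\in S_Y$ and $y_n^*\in B_{Y^*}$ with $y_n^*(u)\to1$ \cite[Theorem~1.2]{FP}. This is equivalent to $(X,Y)$ being a BPB-pair for every finite-dimensional $X$ \cite[Proposition~4.7]{MMP}, and it forces $Y$ to be an Asplund space \cite{GMZ}.

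There are two main negative results in \cite{MMP}. First, each infinite-dimensional $X$ has some superspace $Y$ with an operator $T\in L(X,Y)$ such that $\ecc W(T)\neq V(T)$ \cite[Theorem~2.1]{MMP}. One may take $\dim Y/X=1$ and $T$ of rank one, but for reflexive $X$ the gap obtained is then an Elton-Odell constant depending on $X$ \cite[Remark~2.3]{MMP}. Second, each non-reflexive space fails the FR-property under some equivalent norm \cite[Proposition~3.3]{MMP}. Later, Mart\'{\i}n \cite{Martin} described $V(f)$ by means of approximate states. We know of no strengthening of the two negative results, nor of any earlier non-reflexive space with the FR-property.

Our results fall into two groups. Those in the first group are negative. In section~\ref{sec:pair} we prove a common extension of the two results above, in which both $X$ and $Y$ are prescribed and no assumption on reflexivity is made, and we obtain the optimal gap for rank-one operators. In section~\ref{sec:c0} we remove the renorming for all spaces containing $c_0$ or $\ell_1$, in particular for all non-reflexive Banach lattices.

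This suggests that the FR-property might imply reflexivity. The second group of results shows that it does not, and that not even the BPB property does. It also shows that the two properties are different. Section~\ref{sec:pos} contains the renorming theorem behind these facts and the examples. The theorem is proved in sections~\ref{sec:dist} and~\ref{sec:norm}. The tools are the distortion of Hilbert space by E.~Odell and Th.~Schlumprecht \cite{OS} and a coding of functionals in the spirit of B.~Maurey and H.~Rosenthal \cite{MR} and of W.~T.~Gowers and B.~Maurey \cite{GM}.

\section{When we fix both spaces}\label{sec:pair}
By the results of Harris, the two ranges can only disagree when $X$ is infinite-dimensional and $X\neq Y$. Up to renorming, there is no other restriction.

\begin{theorem}\label{th:pair}
Let $X$ be an infinite-dimensional proper closed subspace of a Banach space $Y$, and let $0<\eps<1$.
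\begin{enumerate}
\item[(a)] There are a norm $N$ on $Y$, equal to $\|\cdot\|$ on $X$ and with $\|\cdot\|\leq N\leq(1+\eps)\|\cdot\|$, and a rank-one operator $T:X\longrightarrow(Y,N)$ such that $\ecc W(T)\neq V(T)$.
\item[(b)] There are an equivalent norm $N$ on $Y$, equal to $\|\cdot\|$ on $X$, and a rank-one operator $T:X\longrightarrow(Y,N)$ such that
$$\|T\|=1,\qquad W(T)=\{0\},\qquad V(T)\supseteq(1-\eps)B_\K.$$
\end{enumerate}
\end{theorem}

The proof rests on a substitute for a functional which does not attain its norm.

\begin{lemma}\label{lem:phi}
If $X$ is infinite-dimensional, there is $\phi\in S_{X^*}$ such that, for every $0<\rho<1$, some sequence $(\phi_n)$ in $X^*$ satisfies
$$\|\phi_n-\phi\|\leq\rho,\qquad\|\phi_n\|\to1,\qquad\sup_n|\phi_n(x)|<\|x\|\quad(x\neq0).$$
\end{lemma}

\begin{proof}
If $X$ is not reflexive, use James' theorem to get $\phi\in S_{X^*}$ not attaining its norm, and put $\phi_n=\phi$. If $X$ is reflexive, let $\phi$ be a strongly exposed point of $B_{X^*}$, let $(g_n)$ be a weakly null sequence in $S_{X^*}$, and put $t=\rho/3$. We may assume that $c_n=\|\phi+tg_n\|$ has a limit $c$, and then $c\geq1$. If $c=1$, the unit vectors $(\phi+tg_n)/c_n$ converge to $\phi$ weakly, hence in norm, which is absurd. So $c>1$. Put $\phi_n=(1-t/n)(\phi+tg_n)/c_n$. Then $\|\phi_n-\phi\|\leq3t$ and $\|\phi_n\|=1-t/n$. Moreover $\lim|\phi_n(x)|\leq\|x\|/c$, which gives the last condition.
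\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pair}]
Let $\phi$ be as in the lemma. Once $\rho$ is fixed, we take the corresponding $(\phi_n)$ and points $x_n\in S_X$ with $\phi_n(x_n)\to1$. Then $\limsup|\phi(x_n)-1|\leq\rho$. In both parts $Tx=\phi(x)e$ for a suitable $e\in Y$.

(a) Since $X^\perp\neq\{0\}$, there is an extension $\psi\in Y^*$ of $\phi$ with $1<\|\psi\|<1+\eps$. Pick $e\in S_Y$ with $\psi(e)>1$, and then $\rho$ with $\|\psi\|+\rho\leq1+\eps$ and $\psi(e)-3\rho>1$. Extend $\phi_n$ to $\psi_n\in Y^*$ with $\|\psi_n-\psi\|\leq\rho$, and let
$$N(y)=\max\bigl\{\|y\|,\ \sup\nolimits_n|\psi_n(y)|\bigr\}.$$
The two norms agree in a neighbourhood of each point of $S_X$, so $W(T)$ is the same for both, and $W(T)\subseteq B_\K$. On the other hand, for the norm $N$ and $\alpha>0$,
$$\|J+\alpha T\|\geq\limsup_n\re\psi_n(x_n+\alpha Tx_n)\geq1+\alpha(\psi(e)-3\rho).$$
By Eq.~\eqref{eq:V}, $\max\re V(T)>1$.

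(b) Take $\rho=\eps$ and $e\in Y\setminus X$. On $X\oplus\K e$ we use a norm of the form considered in \cite[Remark~2.3]{MMP},
$$N(x+\lambda e)=\max\bigl\{\|x\|,\ \sup\nolimits_n|\phi_n(x)|+|\lambda|\bigr\},$$
and we extend it to an equivalent norm on $Y$ \cite[Lemma~II.8.1]{DGZ}. Then $\|T\|=1$. If $x\in S_X$, then $N(x+\lambda e)=1$ for small $|\lambda|$, so the states at $x$ vanish at $e$. Hence $W(T)=\{0\}$. Evaluating at $x_n$ gives $\|J+\alpha\omega T\|\geq1+\alpha(1-\eps)$ for $\omega\in\T$ and $\alpha>0$. Thus $\max\re\omega V(T)\geq1-\eps$ for every $\omega\in\T$, and the compact convex set $V(T)$ contains $(1-\eps)B_\K$.
\end{proof}

\begin{corollary}
A Banach space has the FR-property under all equivalent norms if and only if it is finite-dimensional. On any other space, the norms failing it are dense among the equivalent norms.
\end{corollary}

\begin{remark}
{\slshape Part (b) is optimal.} For non-reflexive $X$ the proof works with $\eps=0$. But let $X$ be reflexive with the Kadec-Klee property, for instance $X=\ell_2$, and let $T$ be a compact operator into any superspace with $\|T\|=1\in V(T)$. Then $\|x_n+Tx_n\|\to2$ for some $x_n\in S_X$ converging weakly to a point $x$. Compactness gives $\|Tx\|=1$, so $\|x\|=1$ and $x_n\to x$ in norm. A functional norming $x+Tx$ now shows that $1\in W(T)$.
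\end{remark}

\section{When no renorming is needed}\label{sec:c0}
The usual norm of $c_0$ fails the FR-property \cite[Example~3.2]{MMP}. We now show that every equivalent norm fails it too, and that the same is true of $\ell_1$.

\begin{theorem}\label{th:c0}
Suppose that $Y$ contains an isomorphic copy of $c_0$ or $\ell_1$, and let $\eps>0$. Then there are a closed subspace $X$ and $T\in L(X,Y)$ such that, for the given norm,
$$\sup\re W(T)\leq\eps\qquad\text{and}\qquad\max\re V(T)\geq1.$$
\end{theorem}

We need a version with parameters of James' non-distortion theorem \cite{James}. We claim no novelty for it (compare \cite{Gowers} for $c_0$ and \cite{Maurey} for $\ell_1$), but we give a proof valid for both scalar fields. Square brackets stand for closed linear spans.

\begin{lemma}\label{lem:stab}
Let $E$ be $c_0$ or $\ell_1$, with usual norm $\|\cdot\|_0$, let $\|\cdot\|$ be an equivalent norm, and let $\eta_n>0$. There is a $\|\cdot\|_0$-normalized block basis $(z_n)$ such that
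$$\bigl|\,\|y+v\|-\|y+w\|\,\bigr|\leq\eta_n$$
whenever $y\in[z_i]_{i<n}$, $v,w\in[z_i]_{i\geq n}$, $\|y\|_0\leq1$ and $\|v\|_0=\|w\|_0\leq1$.
\end{lemma}

\begin{proof}
Spheres and normalization refer to $\|\cdot\|_0$. We claim that, for fixed $y\in E$, each normalized block basis has a normalized block basis $(w_n)$ such that the oscillation of $v\mapsto\|y+v\|$ on the unit sphere of $[w_i]_{i\geq n}$ tends to $0$. Granted this, a diagonal argument gives one $(w_n)$ which works for all $y$ in a countable dense set, hence uniformly for $y$ in any compact set. By homogeneity the convergence is also uniform over spheres of radius $r\leq1$, small radii being trivial. A subsequence of $(w_n)$, chosen inductively, is then the required $(z_n)$.

To prove the claim, let $\Sigma_n$ be the set of unit vectors which are finite combinations of the terms of the given block basis from the $n$th on. Let $\omega_{n,1},\dots,\omega_{n,2n}$ be the $2n$th roots of unity, or alternating signs in the real case. For a block sequence $(v_i)$, denote by $v_{n,1},\dots,v_{n,2n}$ its consecutive groups of $2n$ terms, $n=1,2,\dots$

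If $E=\ell_1$, let $a=\lim_n\inf_{v\in\Sigma_n}\int_\T\|y+\omega v\|\,d\omega$, for the Haar probability. Choose successive $v_i\in\Sigma_i$ whose integrals tend to $a$. By Ascoli's theorem we may assume that the functions $\omega\mapsto\|y+\omega v_i\|$ converge uniformly. For $w_n=\frac1{2n}\sum_j\omega_{n,j}v_{n,j}$, convexity gives $\max_\omega\|y+\omega w_n\|\leq a+o(1)$. By convexity again, $\max_\omega\|y+\omega v\|\leq a+o(1)$ uniformly for unit vectors $v\in[w_i]_{i\geq n}$. These functions of $\omega$ are equi-Lipschitz and have integrals at least $a-o(1)$, so they tend uniformly to $a$.

If $E=c_0$, let $a=\lim_n\sup_{v\in\Sigma_n}\|y+v\|$, choose successive $v_i\in\Sigma_i$ with $\|y+v_i\|\to a$, and put $w_n=\sum_j\omega_{n,j}v_{n,j}$. A unit vector of $[w_i]_{i\geq n}$ lies within $\pi/n$ of a unit vector $v\in[v_i]_{i\geq n}$ in which some $v_i$ has coefficient $1$. Then $2v_i-v$ is a unit vector too, and
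\begin{equation*}
a+o(1)\geq\|y+v\|\geq2\|y+v_i\|-\|y+2v_i-v\|\geq a-o(1).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:c0}]
We may assume that $Y=(E,\|\cdot\|)$ with $\|\cdot\|_0\leq\|\cdot\|$. Apply the lemma with $\eta_n=\eps2^{-n-1}$. Put $s_n=1-2^{-n}$ if $E=c_0$ and $s_n=-2^{-n-1}$ if $E=\ell_1$, and define
$$x_n=z_{2n-1}+s_nz_{2n},\qquad X=[x_n]_{n\geq1},\qquad Tx_n=z_{2n}.$$
The operator $T$ is bounded, and $\|x_n+2^{-n}z_{2n}\|_0=\|x_n\|_0$.

Let $x=\sum a_nx_n$ with $\|x\|_0=1$, and let $y^*$ be a state at $x/\|x\|$. Adding $2^{-n}a_nz_{2n}$ to $\sum_{i\geq n}a_ix_i$ does not change its usual norm, so
$$2^{-n}\re y^*(a_nz_{2n})\leq\|x+2^{-n}a_nz_{2n}\|-\|x\|\leq\eta_{2n-1}=\eps4^{-n}.$$
Multiplying by $2^n$ and summing, we get $\re y^*(Tx)\leq\eps\leq\eps\|x\|$. Thus $\sup\re W(T)\leq\eps$.

By the lemma with $y=0$, the ratio $\|v\|/\|v\|_0\geq1$ varies by at most $\eta_n$ on $[z_i]_{i\geq n}$. Therefore, for $\alpha>0$,
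$$\|J+\alpha T\|\geq\lim_n\frac{\|x_n+\alpha z_{2n}\|_0}{\|x_n\|_0}=1+\alpha,$$
and Eq.~\eqref{eq:V} applies.
\end{proof}

A non-reflexive Banach lattice contains $c_0$ or $\ell_1$, and so does a non-reflexive subspace of an order continuous one \cite[\S1.c]{LT}. This yields the following.

\begin{corollary}
Let $Y$ be isomorphic to a Banach lattice, or to a subspace of an order continuous Banach lattice. If $Y$ has the FR-property, then $Y$ is reflexive.
\end{corollary}

\section{When renorming is needed: non-reflexive examples}\label{sec:pos}
From now on $(Z_n)$ is a sequence of non-zero separable Banach spaces, $Z$ is their $\ell_2$-sum, and $P_m$ is the projection onto the first $m$ coordinates, in $Z$ as well as in $Z^*$ (with $P_0=0$). An operator is \emph{strictly singular} if it is bounded below on no infinite-dimensional subspace. Our main positive result is the following.

\begin{theorem}\label{th:pos}
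Let $Y$ be a closed subspace of $Z$ such that every $P_m|_Y$ is strictly singular. Then the norm of $Y$ can be approximated, uniformly on $B_Y$, by equivalent norms for which
$$\ecc W(f)=V(f)\qquad\text{for every closed subspace $X$ and every }f\in\Cu(S_X,Y).$$
If all the duals $Z_n^*$ are separable, these norms can be chosen with the BPB property.
\end{theorem}

The theorem applies to every $\ell_2$-sum of finite-dimensional spaces, superreflexive or not. More importantly, its hypothesis does not imply reflexivity. The spaces below are diagonal spaces in the manner of \cite{DFJP}, modelled on the interpolation spaces of G.~Pisier and Q.~Xu \cite{PX}.

\begin{example}\label{ex:main}
{\slshape There is a non-reflexive Banach space with the BPB property. There is also a separable Banach space with non-separable dual which has the FR-property. The latter fails the BPB property under every equivalent norm.}
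\end{example}

\begin{proof}
Let $\Gamma$ be $\N$ or $\Q$, let $\chi_q$ be the indicator function of $\{t\in\Gamma:t\leq q\}$, and let $E$ be the closed span of $\{\chi_q:q\in\Gamma\}$ in $\ell_\infty(\Gamma)$. The members of $E$ tend to $0$ at $+\infty$, so
$$\|x\|_n=2^{-n}\sup\Bigl\{\sum_{i=1}^{4^n}|x(t_i)-x(t_{i-1})|\ :\ t_0\leq t_1\leq\dots\leq t_{4^n}\Bigr\}$$
satisfies $2^{-n}\|x\|_\infty\leq\|x\|_n\leq2^{n+1}\|x\|_\infty$ on $E$. Let $Z_n=(E,\|\cdot\|_n)$ and let $Y_\Gamma$ be the subspace of constant sequences in $Z$. In other words, $Y_\Gamma$ consists of those $x\in E$ with $\|x\|^2=\sum_n\|x\|_n^2<\infty$.

We have $\|\chi_q\|_n=2^{-n}$, so $\|\chi_q\|\leq1$. The sequence $(\chi_q)_{q\in\N}$ converges pointwise to the constant $1\notin E$, so $Y_\Gamma$ is not reflexive. On $Y_\Q$, the functionals $x\mapsto\lim_{t\downarrow\xi}x(t)$, $\xi\in\R$, are bounded, and testing on the $\chi_q$ shows that their mutual distances are at least $1$. So $Y_\Q^*$ is not separable.

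For strict singularity we use the zigzag theorem of \cite{CFPTT}: a $d$-dimensional subspace of $\R^M$ contains a vector of supremum norm one which takes the values $1$ and $-1$ alternately at some $d$ coordinates. Let $X\subseteq Y_\Gamma$ be infinite-dimensional and fix $n$. Take $X_0\subseteq X$ of dimension $2(4^n+1)$ and a finite $\Gamma_0\subseteq\Gamma$ with $\|x\|_\infty\leq2\max_{\Gamma_0}|x|$ on $X_0$. Apply the zigzag theorem to the real space of vectors obtained by listing $\re x|_{\Gamma_0}$ and then $\operatorname{Im}x|_{\Gamma_0}$, for $x\in X_0$. We obtain $x\in X_0$ with $\|x\|_\infty\leq3$ whose real or imaginary part alternates between $1$ and $-1$ at $4^n+1$ points. Then $\|x\|\geq\|x\|_n\geq2^{n+1}$. As $n$ is arbitrary and $\|P_mx\|$ is dominated by a multiple of $\|x\|_\infty$, no $P_m$ is bounded below on $X$.

Thus Theorem~\ref{th:pos} applies. For $\Gamma=\N$ each $Z_n$ is isomorphic to $c_0$, and $Y_\N$ gets a norm with the BPB property. The space $Y_\Q$ gets a norm with the FR-property. Since it is not an Asplund space, it has no equivalent ssd norm, hence none with the BPB property.
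\end{proof}

In particular, the renorming in \cite[Proposition~3.3]{MMP} cannot be dispensed with, and the converse of \cite[Corollary~4.4]{MMP} is false.

\section{A distortion lemma}\label{sec:dist}
Let $c_{00}^+$ be the cone of finitely supported non-negative sequences, with the scalar product $\langle\cdot,\cdot\rangle$ of $\ell_2$. Products, quotients and roots of sequences are taken coordinatewise. Vectors are \emph{successive} if each support lies entirely before the next. A set $C\subseteq c_{00}^+$ is \emph{solid} if $0\leq v\leq u\in C$ implies $v\in C$. We fix
$$n_0=2,\qquad n_k=n_{k-1}^{\,n_{k-1}+4},\qquad\gamma_k=n_k^{-1/2}\qquad(k\geq1),$$
and we note that
\begin{equation}\label{eq:growth}
32\sum_{l>k}\gamma_l\leq n_k^{-4}\qquad(k\geq1).
\end{equation}

The next lemma is a form of \cite[Theorem~3.4]{OS}, whose proof is credited there to Maurey. We need the freedom to choose the set $I$ in part (b), so we reproduce the argument in a suitable form. Its ingredients come from \cite{Schl,GM,OS}.

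\begin{lemma}\label{lem:OS}
There are solid sets $C_k\subseteq c_{00}^+$, $k\geq1$, with the following properties.
\begin{enumerate}
\item[(a)] If $u\in C_k$, then $\|u\|_2\leq1$, $\|u\|_\infty\leq\gamma_k$, and $\langle u,v\rangle\leq4\gamma_k$ for all $v\in C_l$ with $l>k$.
\item[(b)] Let $(w_i)$ be successive $\ell_2$-unit vectors in $c_{00}^+$ and let $\rho>0$. There are successive $\ell_2$-unit vectors $v_r$ $(r\in\N)$, each a non-negative combination of the $w_i$, and $h_r\in c_{00}^+$ with $\supp h_r=\supp v_r$, $\|h_r\|_2\leq1$ and $\|h_r-v_r\|_2\leq\rho$, such that
$$\gamma_k\sum_{r\in I}h_r\in C_k\qquad\text{for every $k$ and every $I\subseteq\N$ with }|I|=n_k.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The usual iteration, starting from $\|\cdot\|_\infty$, gives a lattice norm $\nu\leq\|\cdot\|_1$ on real $c_{00}$ with
$$\nu(x)=\max\Bigl\{\|x\|_\infty,\ \sup_{k\geq1}\frac{\nu_{n_k}(x)}{n_{k-1}}\Bigr\},\qquad\text{where}\quad\nu_m(x)=\sup\sum_{s=1}^m\nu(E_sx).$$
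The last supremum runs over disjoint, possibly empty, intervals $E_s$, and $E_sx$ is the restriction of $x$ to $E_s$. Let $\nu^*$ be the dual norm.

Call a successive sequence $(h_r)$ \emph{rapid} if $h_r=\sqrt{x_rx_r^*}$, where $x_r,x_r^*\in c_{00}^+$ have the same non-empty support, $\nu(x_r)\leq1$, $\nu^*(x_r^*)\leq1$, and for some $k_1<k_2<\cdots$,
$$\nu_{n_{k_r}}(x_r)\leq2,\qquad\sum_{q<r}\|x_q\|_1\leq n_{k_r}.$$
Let $C_k$ consist of all $u$ with $0\leq u\leq\gamma_k\sum_{r\in I}h_r$ for some rapid sequence and some $I$ with $|I|=n_k$. Since $\|h_r\|_2^2=\langle x_r,x_r^*\rangle\leq1$, the first two bounds in (a) hold.

\textsc{Step 1:} \emph{Almost orthogonality.} For a rapid sequence and a finite set $I$, write $x_I=\sum_{r\in I}x_r$, and similarly $x_I^*$ and $h_I$. Given $k$, each term with $k_r\geq k$ has $\nu_{n_k}(x_r)\leq2$. The last term with $k_r<k$ has $\nu_{n_k}(x_r)\leq n_{k-1}$, and the terms before it have total $\ell_1$-norm at most $n_{k-1}$. Hence
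\begin{equation}\label{eq:ris1}
\nu_{n_k}(x_I)\leq2n_{k-1}+2|I|.
\end{equation}
Fix $l\geq2$ and put $n=n_{l-1}$. Using Eq.~\eqref{eq:ris1} for $k\geq l$, we get
$$\nu(x_I)\leq\max\bigl\{2+2|I|/n,\ \tfrac12\nu_n(x_I)\bigr\}.$$
An interval cuts at most two of the $x_r$, so $\nu_n(x_I)\leq2n+\sum_{s=1}^n\nu(x_{I_s})$ for some disjoint $I_s\subseteq I$. Starting from $\nu(x_I)\leq|I|$, these two inequalities give, by induction on $d\geq0$,
$$\nu(x_I)\leq(2/n+2^{-d})|I|+2n^d\qquad\text{for all finite }I.$$
We take $d=n$. For $|I|=n_l=n^{n+4}$ it follows that
\begin{equation}\label{eq:ris2}
\nu_n(x_I)\leq2n+3n_l/n+2n^{n+1}\leq4n_l/n.
\end{equation}
Now let $k<l$, let $h_r=\sqrt{x_rx_r^*}$ and $h'_r=\sqrt{y_ry_r^*}$ be rapid sequences, and let $|I|=n_k\leq n$ and $|I'|=n_l$. By the Cauchy-Schwarz inequality, Eq.~\eqref{eq:ris1} and Eq.~\eqref{eq:ris2},
$$\langle h_I,h'_{I'}\rangle^2\leq\langle x_I,y^*_{I'}\rangle\langle y_{I'},x_I^*\rangle\leq\nu_{n_l}(x_I)\,\nu_n(y_{I'})\leq4n\cdot\frac{4n_l}{n}=16n_l.$$
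So $\langle\gamma_kh_I,\gamma_lh'_{I'}\rangle\leq4\gamma_k$, and (a) is proved.

\textsc{Step 2:} \emph{Existence of rapid sequences.} By an obvious induction, (b) follows from this statement: for every $M\geq2$ there are a non-negative combination $v$ of the $w_i$ with $\|v\|_2=1$, and $x,x^*\in c_{00}^+$ with the same support as $v$, such that
$$\nu(x)\leq1,\qquad\nu_M(x)\leq2,\qquad\nu^*(x^*)\leq1,\qquad\|v-\sqrt{xx^*}\|_2\leq\rho.$$

For a probability vector $p\in c_{00}^+$, let $\cE(p)=\max\{\langle p,\log x\rangle:x\geq0,\ \nu(x)\leq1\}$, with $0\log0=0$. The maximum is attained at some $x_p$ with the same support as $p$. Differentiating along segments issuing from $x_p$ gives $\nu^*(p/x_p)\leq1$. If $p$ is the mean of successive probability vectors $p_1,\dots,p_R$, its \emph{defect} with respect to them is
$$\Delta=\cE(p)-\frac1R\sum_i\cE(p_i)+\log R.$$
Suppose that $R\leq n_k$, and let $a_i$ be the $\nu$-norm of the restriction of $x_p$ to $\supp p_i$. Then $\sum a_i\leq n_{k-1}$ and $\langle p_i,\log x_p\rangle\leq\cE(p_i)+\log a_i$. By concavity of the logarithm, $\Delta\leq\log n_{k-1}$.

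Choose $d=n_{k-1}\geq M$ with $(\log d)/d\leq\rho^2$, and note that $M^d\leq n_k$. Place $w_1^2,\dots,w_{M^d}^2$, in order, at the leaves of an $M$-ary tree of depth $d$, and place at every other node the mean of its $M$ children. The average defects of the $d$ levels add up to the defect of the root with respect to the leaves, which is at most $\log d$. So some node $p$ has defect $\Delta\leq\rho^2$ with respect to its children $p_1,\dots,p_M$. Put
$$v=\sqrt p,\qquad x=\frac1M\sum_ix_{p_i},\qquad x^*=p/x_p.$$
Then $\nu(x)\leq1$. Also $\nu_M(x)\leq2$, since $M$ disjoint intervals and $M$ successive supports form fewer than $2M$ intersecting pairs. By Jensen's inequality,
$$\langle v,\sqrt{xx^*}\rangle=\bigl\langle p,\sqrt{x/x_p}\bigr\rangle\geq\exp\bigl(\tfrac12\langle p,\log(x/x_p)\rangle\bigr)=e^{-\Delta/2}.$$
Therefore $\|v-\sqrt{xx^*}\|_2^2\leq2-2e^{-\Delta/2}\leq\Delta\leq\rho^2$.
\end{proof}

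\section{The construction of the norm}\label{sec:norm}
Let $Y\subseteq Z$ be as in Theorem~\ref{th:pos}. We shall renorm the whole of $Z$. The idea is to attach to each functional $F_k$ of a norming sequence a set $A_k\subseteq C_k$ of tails with which $F_k$ may be continued at a slightly reduced cost. Every infinite-dimensional subspace of $Y$ contains a vector $z$ matching one of these tails. If $F_k$ almost norms $x$, then adding a small multiple of $z$ to $x$ forces all the states to be close to $F_k$.

Fix $0<\eps<1$ and put $\kappa_l=1+\eps/(l+1)$ for $l\geq0$. For $z$ in $Z$ or $Z^*$, write $|z|=(\|z(n)\|)_n\in\ell_2$. An \emph{array} is a sequence $\bG=(G^l)_{l\geq0}$ of finitely supported elements of $Z^*$, all but finitely many of them zero. We denote its \emph{sum} $\sum_lG^l$ by the plain letter $G$, and we put $|\bG|=\sum_l|G^l|\in c_{00}^+$. The projections $P_m$ act on arrays entry by entry, and $[g]_l$ is the array whose only entry is $g$, in place $l$.

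We are going to define arrays $\bF_l$ and sets $A_l\subseteq C_l$ containing $0$, for $l\geq1$. They determine the sets of arrays
\begin{align*}
\cK_0&=\bigl\{[g]_0\ :\ \kappa_0\|g\|^2\leq1\bigr\},\\
\cK_l&=\bigl\{\lambda(\bF_l+[g]_l)\ :\ |g|\in A_l,\ \lambda\in\K,\ |\lambda|^2(1+\kappa_l\|g\|^2)\leq1\bigr\}\qquad(l\geq1).
\end{align*}
Let $\cK(m)$ be the convex hull of those members of $\cK_0,\dots,\cK_m$ for which $g=P_mg$. Thus $\cK(0)=\{0\}$.

The definition is by recursion on $m\geq1$. When $\cK(m-1)$ is known, we choose $\bF_m\in\cK(m-1)$. For $1\leq k\leq m$, a vector $u$ with $\max\supp u=m$ is put in $A_k$ if and only if $u\in C_k$, $\supp u\subseteq[k,m]$, and
\begin{equation}\label{eq:A}
\Bigl\langle u,\sum_{l>k}|G^l|\Bigr\rangle\leq7\gamma_k\qquad\text{for all }\bG\in\cK(m-1).
\end{equation}
No such $u$ is put in $A_k$ for $k>m$. This determines $\cK(m)$. As $Z$ is separable, we may then select a countable subset of $\cK(m)$ whose sums are $w^*$-dense among the sums of $\cK(m)$. By the usual bookkeeping, we arrange that every $\bF_l$ is a selected array and that every selected array equals $\bF_l$ for infinitely many $l$.

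The sets $\cK(m)$ are absolutely convex and increasing, so each $A_k$ is solid. The array $\bF_l$ has entries only in places less than $l$, and they are supported before $l$, whereas the members of $A_l$ are supported in $[l,\infty)$. Let $\cK=\bigcup_m\cK(m)=\co\bigcup_l\cK_l$, let $K$ be the set of sums of members of $\cK$, and define
$$N(z)=\sup_{G\in K}|G(z)|\qquad(z\in Z).$$
To prove that a convex condition holds on $\cK$, it is enough to check it on $\cK_0$, and on each $\cK_l$ under the assumption that $\bF_l$ satisfies it. This is what ``by induction'' means below.

For instance, $|\bF_l|$ and $|g|$ are disjointly supported, so by induction
\begin{equation}\label{eq:ball}
\bigl\|\,|\bG|\,\bigr\|_2\leq1\qquad(\bG\in\cK).
\end{equation}
Hence $\kappa_0^{-1/2}\|\cdot\|\leq N\leq\|\cdot\|$, and the dual norm satisfies $\|\cdot\|\leq N^*\leq\kappa_0^{1/2}\|\cdot\|$. By the bipolar theorem, $K$ and $\{F_l:l\geq1\}$ are $w^*$-dense in the unit ball of $N^*$. The symbol $\|\cdot\|$ continues to denote the original norms of $Z$ and $Z^*$.

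\begin{lemma}\label{lem:basic}
Let $\bG\in\cK$, $m\geq0$ and $k\geq1$.
\begin{enumerate}
\item[(a)] $P_m\bG\in\cK(m)$. In particular, $P_m$ is contractive for $N$.
\item[(b)] $|G^k|$ is dominated by a member of $\co A_k$.
\item[(c)] $\langle u,\sum_{l>k}|G^l|\rangle\leq8\gamma_k$ for every $u\in A_k$.
\item[(d)] If $\bG\in\co(\cK_0\cup\dots\cup\cK_j)$, then $N^*(P_mG)^2+\kappa_j\|G-P_mG\|^2\leq1$. With $1$ in place of $\kappa_j$, this holds for every $G\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a), (b) and (d) are proved by induction, and they are clear on $\cK_0$. Let $\bG=\lambda(\bF_l+[g]_l)\in\cK_l$.

(a) If $l\leq m$, then $P_m\bG=\lambda(\bF_l+[P_mg]_l)\in\cK(m)$ because $A_l$ is solid. If $l>m$, then $P_m\bG=\lambda P_m\bF_l$.

(b) The entry $G^k$ is $\lambda g$ if $l=k$, and it is $\lambda$ times the $k$th entry of $\bF_l$ otherwise.

(d) Here $l\leq j$, so $\kappa_j\leq\kappa_l$. If $l\leq m$, use $N^*(F_l+P_mg)^2\leq1+\kappa_l\|P_mg\|^2$ and $G-P_mG=\lambda(g-P_mg)$. If $l>m$, the left-hand side equals
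$$|\lambda|^2\bigl(N^*(P_mF_l)^2+\kappa_j\|F_l-P_mF_l\|^2+\kappa_j\|g\|^2\bigr)\leq|\lambda|^2(1+\kappa_l\|g\|^2)\leq1.$$

(c) Let $u\neq0$ and $m=\max\supp u$. By (a), Eq.~\eqref{eq:A} applies to $P_{m-1}\bG$. By Eq.~\eqref{eq:ball}, the $m$th coordinate adds at most $u(m)\leq\gamma_k$.
\end{proof}

The main point is that the sets $A_k$ are still large.

\begin{lemma}\label{lem:large}
Let $X$ be an infinite-dimensional subspace of $Y$, let $k\geq1$ and $0<\delta<1$. There are $z\in X$ and $u\in A_k$ with $\|z\|=1$ and $\bigl\|\,|z|-u\bigr\|_2<\delta$.
\end{lemma}

\begin{proof}
No $P_m$ is bounded below on $X$. So there are unit vectors $x_i\in X$ and successive finitely supported unit vectors $b_i\in Z$, supported in $[k,\infty)$, with $\sum\|x_i-b_i\|<\delta/3$. Apply Lemma~\ref{lem:OS}(b) to $w_i=|b_i|$ and $\rho=\delta/3$. Put $n=n_k$. We shall find $I$ with $|I|=n$ such that
\begin{equation}\label{eq:seven}
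\sum_{q\in I}\sum_{l>k}\langle h_q,|G^l|\rangle\leq7\qquad(\bG\in\cK).
\end{equation}
This suffices. Indeed, $u=\gamma_k\sum_{q\in I}h_q$ then belongs to $A_k$. If $\gamma_k\sum_{q\in I}v_q=\sum\alpha_iw_i$, the normalization $z$ of $\sum\alpha_ix_i$ is as required.

Put $\theta=n^{-2}$ and
$$M_r=\{l>k\ :\ \langle h_r,|\bF_l|\rangle>\theta\}\qquad(r\in\N).$$
By Eq.~\eqref{eq:ball} and Bessel's inequality, each $l$ belongs to at most $\theta^{-2}$ of these sets. Say that $r$ is \emph{linked} to $q$ if $\langle h_q,\sum_{l\in M_r}|G^l|\rangle>\theta$ for some $\bG\in\cK$.

We claim that at most $2\theta^{-4}$ indices are linked to a given $q$. Let $R$ be a set of $d$ such indices, and choose an array $\bG_r$ as in the definition for each $r\in R$. For $l>k$, let $s_l$ be the sum of $|G_r^l|$ over those $r\in R$ with $l\in M_r$. Then $d\theta\leq\|\sum_ls_l\|_2$. Each $s_l$ has at most $\theta^{-2}$ summands, and $\sum_l\|G_r^l\|^2\leq1$ by Eq.~\eqref{eq:ball}, so $\sum_l\|s_l\|_2^2\leq\theta^{-2}d$. Parts (b) and (c) of Lemma~\ref{lem:basic} give $\langle s_l,\sum_{i>l}s_i\rangle\leq8d^2\gamma_l$. By Eq.~\eqref{eq:growth},
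$$d^2\theta^2\leq\theta^{-2}d+16d^2\sum_{l>k}\gamma_l\leq\theta^{-2}d+\tfrac12d^2\theta^2,$$
and the claim follows.

By the claim and Ramsey's theorem, there is $I$ with $|I|=n$ such that $r$ is not linked to $q$ whenever $r<q$ belong to $I$. For $q\in I$, let $L_q$ be the set of all $l>k$ which belong to no $M_r$ with $r\in I$ and $r<q$. Consider the seminorm
$$\Psi(\bG)=\sum_{q\in I}\sum_{l\in L_q}\langle h_q,|G^l|\rangle.$$
By the choice of $I$, the left-hand side of Eq.~\eqref{eq:seven} is at most $\Psi(\bG)+n^2\theta=\Psi(\bG)+1$.

It remains to prove that $\Psi\leq6$ on $\cK$, which we do by induction. On $\cK_0$ we have $\Psi=0$. Let $\bG=\lambda(\bF_l+[g]_l)\in\cK_l$. If $\Psi([g]_l)=0$, then $\Psi(\bG)\leq\Psi(\bF_l)\leq6$. Otherwise there is $q\in I$ with $l\in L_q$ and $\langle h_q,|g|\rangle>0$. For $r\in I$, the number $\langle h_r,|\bF_l|\rangle$ is then at most $\theta$ if $r<q$ and at most $1$ if $r=q$. It is $0$ if $r>q$, because $\bF_l$ is supported before $g$. So $\Psi(\bF_l)\leq n\theta+1\leq2$. Finally, $|g|\in C_l$ and $l>k$, so Lemma~\ref{lem:OS}(a) gives $\Psi([g]_l)\leq\langle\sum_{r\in I}h_r,|g|\rangle\leq4$.
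\end{proof}

We can now turn approximate states into states.

\begin{prop}\label{prop:select}
For each $0<t<1$ there is $\delta>0$ with the following property. Let $X$ be an infinite-dimensional subspace of $Y$, let $x\in X$ with $N(x)=1$, and let $F$ be one of the functionals $F_l$, with $\re F(x)>1-\delta$. Then there is $x'\in X$ with $N(x')=1$ and $N(x'-x)\leq2t$ such that every state $G$ of $(Z,N)$ at $x'$ satisfies $\|G-F\|\leq8\sqrt t$.
\end{prop}

\begin{proof}
For $j\geq1$ consider
$$b=\sqrt{1+t^2},\qquad a=\sqrt{1+t^2/\kappa_j},\qquad\beta=8\sum_{l>j}\gamma_l.$$
As $j\to\infty$, the difference $b-a$ is of exact order $1/j$, while $\beta=o(1/j)$. So we can fix $j$ and $\delta>0$ with
\begin{equation}\label{eq:delta}
10\delta+\beta\leq t(b-a).
\end{equation}
In particular $10\delta\leq t$.

Let $X$, $x$ and $F$ be given, $F$ being the sum of the selected array $\bF$. Choose $m\geq j$ with $P_m\bF=\bF$ and $\|x-P_mx\|<\delta$. Then choose $k>m$ with $\bF_k=\bF$ and $\kappa_k<1+\delta$. Take $z$ and $u$ from Lemma~\ref{lem:large}, and note that $\|P_mz\|<\delta$. Put $y=x+tz$ and $x'=y/N(y)$, so that $N(x'-x)\leq2t$.

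\textsc{Step 1:} \emph{A lower bound for $N(y)$.} Choose $g\in Z^*$ with $|g|=u$ and $g(z)=\langle u,|z|\rangle>1-\delta$. Since $tu\in A_k$, we have $N^*(F+tg)\leq b\sqrt{1+\delta}$. Also $|F(z)|\leq\delta$ and $|g(x)|\leq\delta$, so $\re(F+tg)(y)\geq b^2-4\delta$. Therefore
\begin{equation}\label{eq:lower}
N(y)\geq b-5\delta.
\end{equation}

\textsc{Step 2:} \emph{A decomposition of the norming functionals.} For an array $\bG$, put
$$G^\flat=G-\sum_{l>j,\ l\neq k}(G^l-P_mG^l).$$
Let $\bG\in\cK$. The functional $G-G^\flat$ has norm at most $1$ and is supported after $m$, so its value at $x$ has modulus at most $\delta$. For $j<l<k$ we have $\langle u,|G^l|\rangle\leq4\gamma_l$, by Lemmas~\ref{lem:basic}(b) and~\ref{lem:OS}(a). The places $l>k$ are controlled by Lemma~\ref{lem:basic}(c). Hence $|(G-G^\flat)(z)|\leq\delta+\beta$, and
\begin{equation}\label{eq:flat}
|G(y)-G^\flat(y)|\leq2\delta+\beta.
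\end{equation}

Let $K_k$ be the set of sums of members of $\cK_k$, and let
$$B=\{H\in Z^*\ :\ N^*(P_mH)^2+\kappa_j\|H-P_mH\|^2\leq1\}.$$
We claim that $G^\flat$ lies in the absolutely convex set $\co(B\cup K_k)$. Since $G^\flat$ is linear in $\bG$, we may argue by induction, with $\bG\in\cK_l$.
\begin{itemize}
\item If $l\leq j$, then $G^\flat=G\in B$ by Lemma~\ref{lem:basic}(d).
\item If $j<l\leq m$, then $G^\flat=P_mG\in B$.
\item If $l>m$ and $l\neq k$, then $G^\flat=\lambda F_l^\flat$ with $|\lambda|\leq1$.
\item If $l=k$, then $G^\flat=G\in K_k$, because $P_m\bF_k=\bF_k$.
\end{itemize}
This proves the claim.

\textsc{Step 3:} \emph{Conclusion.} Suppose that $\bG\in\cK$ and $\re G(y)>N(y)-\delta$. Write $G^\flat=sH_1+(1-s)H_2$ with $0\leq s\leq1$, $H_1\in B$ and $H_2\in\co K_k$. We have $N(P_my)\leq1+\delta$ and $\|y-P_my\|\leq t+\delta$. So the Cauchy-Schwarz inequality gives $|H_1(y)|\leq a+2\delta$ and, by Lemma~\ref{lem:basic}(d), $|H_2(y)|\leq b+2\delta$. Together with Eq.~\eqref{eq:lower} and Eq.~\eqref{eq:flat}, this yields
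$$b-6\delta<\re G(y)\leq b-s(b-a)+4\delta+\beta.$$
By Eq.~\eqref{eq:delta}, $s\leq t$. Now $P_mG=P_mG^\flat$ and $P_mH_2\in B_\K F$, so
$$N^*(P_mG-\mu F)\leq t\qquad\text{for some }\mu\in B_\K.$$
Moreover $\re G(x)\geq1-6\delta-t$, whence $\re(P_mG)(x)\geq1-3t$ and $\re\mu F(x)\geq1-4t$. Lemma~\ref{lem:basic}(d) then gives $\|G-P_mG\|\leq\sqrt{6t}$. Since $|1-\zeta|^2\leq2(1-\re\zeta)$ for $|\zeta|\leq1$, we also get
$$|1-\mu|\leq|1-\mu F(x)|+|1-F(x)|\leq\sqrt{8t}+\sqrt{2t}.$$
Altogether, $\|G-F\|\leq\sqrt{6t}+t+\sqrt{18t}\leq8\sqrt t$. Each state at $x'$ is a $w^*$-limit of such functionals $G$, so it satisfies the same bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pos}]
We give $Y$ the norm $N$, which is as close to the original one as we wish. Spheres, states, suprema of functions and numerical ranges now refer to $N$.

Let $X$ be a closed subspace of $Y$ and $f\in\Cu(S_X,Y)$. By \cite[Theorem~2]{Harris} we may assume that $X$ is infinite-dimensional. Put $v=\max\re V(f)$. By Eq.~\eqref{eq:V}, for each $\alpha>0$ there are $x\in S_X$ and $F\in\{F_l:l\geq1\}$ with
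$$\re F(x+\alpha f(x))>1+\alpha v-\alpha^2.$$
Thus $\re F(f(x))>v-\alpha$ and $\re F(x)>1-2\alpha\|f\|_\infty-\alpha^2$. Given $t$, Proposition~\ref{prop:select} applies for all small $\alpha$. Taking a state at the resulting point $x'$, we obtain
$$\sup\re W(f)\geq v-\alpha-8\sqrt{\kappa_0t}\,\|f\|_\infty-N(f(x')-f(x)).$$
Letting $\alpha\to0$ and then $t\to0$, uniform continuity gives $\sup\re W(f)\geq v$. The same holds for $\omega f$ with $\omega\in\T$, so $\ecc W(f)=V(f)$.

Suppose now that every $Z_n^*$ is separable. Then the Fr\'echet smooth norms are dense among the equivalent norms on $Z_n$ \cite[\S II.3 and \S II.4]{DGZ}; in the complex case one averages a real Fr\'echet smooth norm over $\T$. So we may assume, before constructing $N$, that every $Z_n$ is Fr\'echet smooth.

\textsc{Claim:} \emph{If $y\in Z$, $N(y)=1$, $G_i\in K$ and $G_i(y)\to1$, then $\{G_i\}$ is relatively norm compact.}

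Put $\tau_m=\|y-P_my\|+1/m$. For each $m$ and all large $i$ we have $\re(P_mG_i)(y)>1-\tau_m$, and then $\|G_i-P_mG_i\|^2\leq2\tau_m$ by Lemma~\ref{lem:basic}(d). So it suffices to show that $\{G_i(n):i\in\N\}$ is totally bounded for each $n$. Take $m\geq n$ and such a large $i$. By Lemma~\ref{lem:basic}(a), we can write $P_mG_i$ as a convex combination
$$P_mG_i=\sum_s\mu_s\lambda_s(F_{l_s}+g_s)$$
of sums of members of $\cK_{l_s}$ with $l_s\leq m$. Here $F_0=0$, and $\lambda_s=1$ if $l_s=0$. Put
$$H=\sum_s\mu_s\lambda_sg_s(n),\qquad\rho=\sum_s\mu_s\|\lambda_sg_s(n)\|.$$
Then $\|H\|\leq\rho\leq1$, and $G_i(n)-H$ lies in the absolutely convex hull of $F_1(n),\dots,F_m(n)$, which is compact.

If $y(n)\neq0$, let $\xi$ be the state of $Z_n$ at $y(n)/\|y(n)\|$. The conditions on $g$ in the definition of $\cK_l$ only involve $|g|$. So we stay in $K$ if we replace each $\lambda_sg_s(n)$ by $\|\lambda_sg_s(n)\|\xi$. It follows that $\rho\|y(n)\|-\re H(y(n))\leq\tau_m$. By \v{S}mulyan's criterion, applied to $H+(1-\rho)\xi\in B_{Z_n^*}$, the distance $\|H-\rho\xi\|$ is bounded by a quantity independent of $i$ which tends to $0$ as $m\to\infty$.

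If $y(n)=0$, deleting the $n$th coordinate of $g_s$ shows that
$$|\lambda_s(F_{l_s}+g_s)(y)|^2\leq1-\|\lambda_sg_s(n)\|^2.$$
By concavity $1-\tau_m\leq\sqrt{1-\rho^2}$, so $\|H\|^2\leq2\tau_m$.

In both cases, all but finitely many $G_i(n)$ lie within a prescribed distance of a compact set. This proves the Claim.

Each state of $(Z,N)$ is the $w^*$-limit of a sequence of functionals $F_l$, and by the Claim it is their norm limit. By the Bishop-Phelps theorem, the norm closure of $\{F_l:l\geq1\}$ therefore contains the whole unit sphere of $N^*$. This has two consequences. First, Proposition~\ref{prop:select} shows that $(X,Z)$ is a BPB-pair for every infinite-dimensional closed $X\subseteq Y$. Second, the Claim extends to all sequences in the unit ball of $N^*$, so $N$ is ssd, and $(X,Z)$ is a BPB-pair for every finite-dimensional $X$. Extending functionals from $Y$ to $Z$ and restricting them back, we conclude that $(Y,N)$ has the BPB property.
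\end{proof}

\begin{remark}
For the norms with the BPB property just constructed, one choice of $\delta$ in terms of $\eps$ serves all infinite-dimensional subspaces. If one choice serves all subspaces, the space is uniformly smooth \cite[Proposition~4.10]{MMP}. By Example~\ref{ex:main}, when the finite-dimensional subspaces are left out of that hypothesis, not even reflexivity follows.
\end{remark}

Theorems~\ref{th:c0} and~\ref{th:pos} give a necessary condition and a sufficient condition for a space to admit some equivalent norm with the FR-property. We do not have a characterization of these spaces. In particular, we do not know whether James' space is one of them.

\begin{thebibliography}{99}

\bibitem{CFPTT} \textsc{I.~Chalendar, E.~Fricain, A.~I.~Popov, D.~Timotin and V.~G.~Troitsky}, Finitely strictly singular operators between James spaces, \emph{J. Funct. Anal.} \textbf{256} (2009), 1258--1268.

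\bibitem{DFJP} \textsc{W.~J.~Davis, T.~Figiel, W.~B.~Johnson and A.~Pe{\l}czy\'nski}, Factoring weakly compact operators, \emph{J. Funct. Anal.} \textbf{17} (1974), 311--327.

\bibitem{DGZ} \textsc{R.~Deville, G.~Godefroy and V.~Zizler}, \emph{Smoothness and renormings in Banach spaces}, Longman, Harlow, 1993.

\bibitem{FP} \textsc{C.~Franchetti and R.~Pay\'a}, Banach spaces with strongly subdifferentiable norm, \emph{Boll. Un. Mat. Ital. B} (7) \textbf{7} (1993), 45--70.

\bibitem{GMZ} \textsc{G.~Godefroy, V.~Montesinos and V.~Zizler}, Strong subdifferentiability of norms and geometry of Banach spaces, \emph{Comment. Math. Univ. Carolin.} \textbf{36} (1995), 493--502.

\bibitem{Gowers} \textsc{W.~T.~Gowers}, Lipschitz functions on classical spaces, \emph{European J. Combin.} \textbf{13} (1992), 141--151.

\bibitem{GM} \textsc{W.~T.~Gowers and B.~Maurey}, The unconditional basic sequence problem, \emph{J. Amer. Math. Soc.} \textbf{6} (1993), 851--874.

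\bibitem{Harris} \textsc{L.~A.~Harris}, The numerical range of functions and best approximation, \emph{Proc. Camb. Phil. Soc.} \textbf{76} (1974), 133--141.

\bibitem{James} \textsc{R.~C.~James}, Uniformly non-square Banach spaces, \emph{Ann. of Math.} \textbf{80} (1964), 542--550.

\bibitem{LT} \textsc{J.~Lindenstrauss and L.~Tzafriri}, \emph{Classical Banach spaces II}, Springer, Berlin, 1979.

\bibitem{Martin} \textsc{M.~Mart\'{\i}n}, On different definitions of numerical range, \emph{J. Math. Anal. Appl.} \textbf{433} (2016), 877--886.

\bibitem{MMP} \textsc{M.~Mart\'{\i}n, J.~Mer\'{\i} and R.~Pay\'a}, On the intrinsic and the spatial numerical range, \emph{J. Math. Anal. Appl.} \textbf{318} (2006), 175--189. Statements are numbered as in arXiv:math/0503076.

\bibitem{Maurey} \textsc{B.~Maurey}, Types and $\ell_1$-subspaces, in: \emph{Texas Functional Analysis Seminar 1982--1983}, Longhorn Notes, Univ. Texas, Austin, 1983, 123--137.

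\bibitem{MR} \textsc{B.~Maurey and H.~P.~Rosenthal}, Normalized weakly null sequence with no unconditional subsequence, \emph{Studia Math.} \textbf{61} (1977), 77--98.

\bibitem{OS} \textsc{E.~Odell and Th.~Schlumprecht}, The distortion problem, \emph{Acta Math.} \textbf{173} (1994), 259--281.

\bibitem{PX} \textsc{G.~Pisier and Q.~Xu}, Random series in the real interpolation spaces between the spaces $v_p$, in: \emph{Geometrical aspects of functional analysis}, Lecture Notes in Math. \textbf{1267}, Springer, Berlin, 1987, 185--209.

\bibitem{Schl} \textsc{Th.~Schlumprecht}, An arbitrarily distortable Banach space, \emph{Israel J. Math.} \textbf{76} (1991), 81--95.

\end{thebibliography}
\end{document}
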